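\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\hat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\ha}{\hat{\mathfrak h}}
\newcommand{\n}{\mathfrak n}
\newcommand{\na}{\hat{\mathfrak n}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\B}{\mathfrak B}
\newcommand{\Lo}{\Lambda^{\circ}}
\newcommand{\vo}{v^{\circ}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ch}{\operatorname{ch}}
\begin{document}

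\begin{center}\LARGE Combinatorial bases of parafermionic spaces\\ at admissible levels\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\em
We extend Georgiev's quasi-particle basis of the parafermionic space to nonintegral levels. For $\widehat{sl}(n+1,\C)$ we treat every admissible highest weight of level $k=p/u-(n+1)$, where $p>n+1$ and the denominator $u$ is a power of a prime. A basis vector is given by an ordered monomial in the nonintegral root vectors, times a monomial in quasi-particles and antiparticles of the integral subalgebra.

The proof reduces the module modulo the prime dividing $u$. This step works for every untwisted affine Lie algebra and gives bases of its principal admissible modules with such denominators. For every $u$ which is not a prime power, the statement fails for some weight of $\widehat{sl}(4,\C)$ and some order of the roots.
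\end{abstract}

\section{Introduction}

\subsection{}
Let $\g$ be a simple Lie algebra of rank $n$ with Cartan subalgebra $\h$ and dual Coxeter number $h^\vee$. Let $\ga$ be its untwisted affinization and put $\ha^{\pm}=\h\otimes t^{\pm1}\C[t^{\pm1}]$. An irreducible highest weight module of level $k\ne0$ factors as
\begin{equation}\label{factor}
L(\Lambda)\cong U(\ha^-)\otimes L(\Lambda)^{\ha^+}.
\end{equation}
We write $\pi$ for the projection onto the $\ha^+$-invariants along $\ha^-L(\Lambda)$. When $k$ is a positive integer, a lattice of translations acts on $L(\Lambda)^{\ha^+}$, and the parafermionic space is the space of coinvariants. At nonintegral level these translations are absent, and the parafermionic space is $L(\Lambda)^{\ha^+}$ itself.

Building on [LP] and [FS], Georgiev [GeII, Theorem 4.2] constructed a quasi-particle basis of these spaces for $\g=sl(n+1,\C)$ and $\Lambda=k_0\Lambda_0+k_j\Lambda_j$. This proved the type $A$ case of the character formula conjectured in [KNS]. Butorac, Ko\v zi\'c and Primc [BKP] extended the basis to rectangular weights in all untwisted types. For the other dominant integral weights in type $A$, Ardonne, Kedem and Stone [AKS] found fermionic character formulas with signs. In all these results the level is a positive integer. The extension to nonintegral levels and highest weights is posed as an open problem in [GeII, Section 0.4].

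\subsection{}
We solve this problem for the admissible weights of Kac and Wakimoto of level
\[
k=\frac pu-h^\vee,\qquad \gcd(p,u)=1,\qquad p>h^\vee,\qquad u\ \text{a power of a prime}.
\]
The value $u=1$ is allowed. An admissible weight $\Lambda$ determines a dominant integral weight $\Lo$ of level $K=p-h^\vee$, and an embedding $\iota$ of the negative part $\na_-$ of $\ga$ into itself (Section 1). Fix any linear order on the real root vectors of $\na_-$ outside the image of $\iota$, and let $\cM$ be the set of ordered monomials in their divided powers. For the vacuum module, $\Lo=K\Lambda_0$ and $\iota(x\otimes t^m)=x\otimes t^{um}$, and $\cM$ consists of the monomials in the $x_\alpha\otimes t^{-m}$ with $m>0$, $u\nmid m$.

Definition \ref{def} describes an explicit family $\B(\Lo)\subset U(\na_-)$ of monomials in quasi-particles and antiparticles. Our main result is the following.

\begin{Theorem}\label{main}
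Let $\g=sl(n+1,\C)$, let $k$ be as above, and let $\Lambda$ be any admissible weight of level $k$, with highest weight vector $v$. Then the vectors
\[
\pi\bigl(m\,\iota(b)\,v\bigr),\qquad m\in\cM,\quad b\in\B(\Lo),
\]
form a basis of $L(\Lambda)^{\ha^+}$. The same holds in types $D$ and $E$ if $\Lo=k_0\Lambda_0+k_j\Lambda_j$ with $\Lambda_j$ of level one, and in particular for the vacuum modules.
\end{Theorem}

The vectors of weight zero in the vacuum module form a basis of the parafermion vertex algebra of level $k$. For $u=1$ the construction contains Georgiev's basis (Remark \ref{rem}).

\subsection{}
At integral level, all the information comes from the relations in the principal subspace. At nonintegral admissible level in types $A,D,E$, the principal subspace of the vacuum module has no relations [LM], so a different argument is needed.

Let $\ell$ be the prime dividing $u$. If a real root $\beta$ is not integral for $\Lambda$, then $\la\Lambda,\beta^\vee\ra$ is $\ell$-adically large. We deduce that, modulo $\ell$, the highest weight vector of $L(\Lambda)$ satisfies the relations of the standard module $L(\Lo)$, transported by $\iota$. Hence any basis of $L(\Lo)$ \emph{over $\Z$} produces a basis of $L(\Lambda)$. This is Theorem \ref{transfer}, which holds in all untwisted types.

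To reach the parafermionic space we need a $\Z$-basis of $L(\Lo)$ which is compatible with (\ref{factor}) and uses only elements of $U(\na_-)$. We obtain it by replacing the lattice translations in Georgiev's basis with antiparticles (Theorem \ref{integral}).

\subsection{}
Parafermions of fractional level were studied in [ACT], and fermionic formulas for the corresponding string functions of $\widehat{sl}(2,\C)$ were given in [SW]. The closest result on bases is due to Bershtein, Mukhin, Rybnikov and Trufanov [BMRT]. They construct bases of admissible $\widehat{gl}_n$-modules, indexed by affine Gelfand--Tsetlin patterns, which consist of joint eigenvectors for an action of the affine Yangian. Our bases consist of monomials in the currents and descend to the parafermionic space, and Theorem \ref{transfer} is not confined to type $A$.

Several tools are borrowed. Section 2 uses the complex powers of root vectors of [MFF], [Ma] and the extremal projector of [AST]. Lemma \ref{reflect} is an $\ell$-adic form of the fact that the dynamical Weyl group tends to the ordinary one for large weights [EV]. Related classical limits of modules over quantum groups occur in [Mu]. The projections in Section 3 are those of [GeI], and antiparticles were proposed in [GeII, Section 0.3]. The filtration in Section 4 is that of [FS], [AKS]. Bounds on riggings given by tableaux appear in [SS], [DS].

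We do not reach all admissible levels. Proposition \ref{sharp} shows that Theorem \ref{main}, which allows any order of the roots, is false for every $u$ that is not a prime power. We do not know whether some particular order works for such $u$. At the boundary value $p=h^\vee$ we obtain a basis of $L(\Lambda)$, but not of $L(\Lambda)^{\ha^+}$.

\subsection{}
Section 1 recalls admissible modules and integral forms. Section 2 carries out the reduction modulo $\ell$. Section 3 introduces the quasi-particles and antiparticles. The basis is constructed in Section 4, and its character is written down in Section 5. The Appendix lists the first basis vectors in one example.

\section{Admissible modules and integral forms}

Let $\g=\n_-\oplus\h\oplus\n_+$ have root system $\Delta$, simple roots $\alpha_1,\dots,\alpha_n$, highest root $\theta$, and root and weight lattices $Q\subset P$. We normalize $\la\theta,\theta\ra=2$, and write $\mu\le\nu$ if $\nu-\mu$ is a sum of simple roots or zero. Fix a Chevalley basis $x_\alpha,h_i$. Put $x(m)=x\otimes t^m$, $x(z)=\sum_m x(m)z^{-m-1}$ and $x^{(r)}=x^r/r!$.

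The algebra $\ga$ includes the degree operator $D=-t\,d/dt$. It has Chevalley generators $e_i,f_i$ $(0\le i\le n)$, nilpotent parts $\na_\pm$, Weyl vector $\rho$, and $\alpha_0=\delta-\theta$. For a positive real root $\beta=m\delta-\alpha$ put $f_\beta=x_\alpha(-m)$. Let $U^-=U(\na_-)$, and let $I(\Lambda)\subset U^-$ be the annihilator of the highest weight vector of $L(\Lambda)$.

Let $U_\Z$ be the ring generated by all $e_i^{(r)},f_i^{(r)}$, and $U^-_\Z$ the ring generated by all $f_i^{(r)}$. Put
\[
\sum_{r\ge0}h^{[j]}_{i,r}z^r=\exp\Bigl(\sum_{m\ge1}h_i(-jm)\frac{z^m}m\Bigr),\qquad
H_i(z)=\sum_{r\ge0}h^{[1]}_{i,r}z^r .
\]
We use two known facts.

\medskip\noindent
{\bf(Z1)} ([Ga], [Mi]) For any linear order on the positive real roots $\beta$ and the pairs $(i,j)$, $j\ge1$, the ordered products of elements $f_\beta^{(r_\beta)}$ and $h^{[j]}_{i,r_{ij}}$ form a $\Z$-basis of $U^-_\Z=U_\Z\cap U^-$. The ring $\cH=U^-_\Z\cap U(\ha^-)$ is the polynomial ring in the $h^{[1]}_{i,r}$, $r\ge1$. The ring $U_\Z$ contains the divided powers of all $x_\alpha(m)$, and it preserves the $U^-_\Z$-span of the generator of a Verma module with integral highest weight.

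\medskip\noindent
{\bf(Z2)} ([Ka], [Lu]) If $\Lo$ is dominant integral, then $I(\Lo)\cap U^-_\Z$ is the left ideal of $U^-_\Z$ generated by the $f_i^{(r)}$ with $r>\la\Lo,\alpha_i^\vee\ra$.

\medskip
The basis in (Z1) is compatible with the PBW filtration, since $h^{[j]}_{i,r}$ has leading term $h_i(-j)^{(r)}$. We denote the highest weight vector of $L(\Lo)$ by $\vo$ and put $L_\Z(\Lo)=U^-_\Z\vo$.

Now let $k=p/u-h^\vee$, where $p\ge h^\vee$ and $u\ge1$ is prime to $p$ and to all the numbers $2/\la\alpha,\alpha\ra$, $\alpha\in\Delta$. A weight $\Lambda$ of level $k$ will be called \emph{admissible} if there is an element $w$ of the extended affine Weyl group such that the roots
\[
\beta_0=w(u\delta-\theta),\qquad \beta_i=w(\alpha_i)\quad(1\le i\le n)
\]
are positive and all $\la\Lambda+\rho,\beta_i^\vee\ra$ are positive integers. These are the principal admissible weights of [KW2]. They are exactly the highest weights of irreducible highest weight modules over the simple affine vertex algebra of level $k$ [Ar].

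Fix such a $w$, and define $\Lo$ by $\la\Lo+\rho,\alpha_i^\vee\ra=\la\Lambda+\rho,\beta_i^\vee\ra$. It is dominant integral of level $K=p-h^\vee$. For a real root $\beta=w(\alpha+m\delta)$ we have
\begin{equation}\label{pairing}
\la\Lambda+\rho,\beta^\vee\ra\in\Z+\frac2{\la\alpha,\alpha\ra}\,\frac{mp}u .
\end{equation}
We call $\beta$ \emph{integral} if this number is an integer, that is, if $u\mid m$. The $\beta_i$ are the simple roots of the system of integral roots. Let $\Delta'$ be the set of nonintegral positive real roots, with an arbitrary linear order. Let $\cM$ be the set of ordered monomials $\prod_{\beta\in\Delta'}f_\beta^{(r_\beta)}$.

Lift $w$ to an automorphism $\tilde w$ of $\ga$ which permutes the $\pm x_\alpha(m)$, and define
\[
\iota:\na_-\to\na_-,\qquad \iota(x(m))=\tilde w(x(um)).
\]
Then $\iota(f_i)=\pm f_{\beta_i}$, so $\iota(U^-_\Z)\subset U^-_\Z$ and $\iota(\cH)\subset\cH$. The ring $\iota(U^-_\Z)$ contains the $f_\beta^{(r)}$ with $\beta$ integral and the $h^{[j]}_{i,r}$ with $u\mid j$. We also write $\iota$ for the substitution $e^{-\alpha_i}\mapsto e^{-\beta_i}$.

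By [KW1], the character of $L(\Lambda)$ is given by the Weyl--Kac formula with the sum restricted to the group generated by the reflections in the $\beta_i$. Comparison with the Weyl--Kac formula for $L(\Lo)$ gives
\begin{equation}\label{KW}
e^{-\Lambda}\ch L(\Lambda)=
\frac{\iota\bigl(e^{-\Lo}\ch L(\Lo)\bigr)}
{\prod_{\beta\in\Delta'}(1-e^{-\beta})\prod_{m>0,\;u\nmid m}(1-e^{-m\delta})^n}.
\end{equation}

\section{Reduction modulo the prime in the denominator}

In this section $\g$ is arbitrary, $\ell$ is a prime, and $R=\Z_{(\ell)}$ is the ring of rational numbers with denominator prime to $\ell$. We put $U^-_R=R\,U^-_\Z$. If $x$ is rational and $x\notin R$, then $1/x\in\ell R$.

\begin{Lemma}\label{reflect}
Let $\Lambda$ be a weight such that $x=\la\Lambda+\rho,\alpha_i^\vee\ra$ is rational and not in $R$. Put $\Lambda'=\Lambda-x\alpha_i$, and let $\beta\ne\alpha_i$ be a positive real root. Then
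\[
f_{s_i\beta}^{(r)}\in I(\Lambda')+\ell U^-_R\quad\text{implies}\quad f_\beta^{(r)}\in I(\Lambda)+\ell U^-_R .
\]
\end{Lemma}

\begin{proof}
Write $e=e_i$, $f=f_i$, $h=\alpha_i^\vee$, $E=\operatorname{ad}e$ and $F=\operatorname{ad}f$. Let $U'$ be the enveloping algebra of the sum of the negative root spaces other than $\C f$. The operators $E,F$ act locally nilpotently on $U'$. By (Z1), their divided powers preserve $U'_R=U'\cap U^-_R$, and $U^-_R=\bigoplus_jf^{(j)}U'_R$.

Let $M,M'$ be the Verma modules of highest weights $\Lambda,\Lambda'$, with generators $v,v'$ and maximal proper submodules $N,N'$. On both modules $e$ is locally nilpotent and $h$ has no integral eigenvalue. Hence each of them equals $\bigoplus_{j\ge0}f^j\ker e$. On vectors of $h$-weight $\eta$, the projection onto $\ker e$ is
\[
\Pi=\sum_{j\ge0}c_j(\eta)f^je^{(j)},\qquad
c_j(\eta)=\frac{(-1)^j}{(\eta+2)\cdots(\eta+j+1)} .
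\]
It preserves submodules. For $j\ge1$ we have $c_j(\eta)\in\ell R$, and $e^{(j)}av=(E^{(j)}a)v$. Therefore
\begin{equation}\label{proj}
\Pi(av)\equiv av\pmod{\ell U^-_Rv},\qquad a\in U'_R .
\end{equation}

By hypothesis, $I(\Lambda')$ contains a weight vector $\sum_jf^{(j)}a_j$ with $a_j\in U'_R$ and $a:=a_0\equiv f^{(r)}_{s_i\beta}$ modulo $\ell U'_R$. Applying $\Pi$, we get
\[
y:=\Pi(av')\in N'.
\]
Let $m\in\Z$ be the $h$-weight of $a$. Then $y$ has $h$-weight $\eta=m-x-1$.

Next we use complex powers of $f$ ([MFF], [Ma, Lemma 4.3]). The space $\widetilde M=\bigoplus_{\xi\in\C}f^\xi U'v$ is a $\ga$-module containing $M$, with the commutation rule
\begin{equation}\label{comm}
gf^\xi=\sum_{l\ge0}(-1)^l\,\xi(\xi-1)\cdots(\xi-l+1)\,f^{\xi-l}F^{(l)}(g),\qquad g\in U(\ga).
\end{equation}
If $y_0\in\ker e$ has $h$-weight $\eta_0$, then $ef^\xi y_0=\xi(\eta_0+1-\xi)f^{\xi-1}y_0$. In particular $f^xv$ is singular, so $v'\mapsto f^xv$ defines a homomorphism $\phi:M'\to\widetilde M$. Moreover $y^*=f^{m-x}\phi(y)$ is killed by $e$. Explicitly,
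\[
y^*=\sum_{j,l\ge0}(-1)^lc_j(\eta)\,x(x-1)\cdots(x-l+1)\,f^{m+j-l}\bigl(F^{(l)}E^{(j)}a\bigr)v .
\]
This vector lies in $\bigoplus_{j\in\Z}f^j(M\cap\ker e)$, where $e$ is injective on each summand with $j\ne0$. Hence $y^*\in M$. It follows that $y^*=\Pi(a^*v)$, where $a^*\in U'$ collects the terms with $l=m+j$.

We claim that $y^*\in N$. Otherwise $v=gy^*$ for some weight vector $g\in U(\ga)$. By (\ref{comm}), $f^xgf^{m-x}=f^{-d}g'$ for some $d\ge0$ and $g'\in U(\ga)$. Thus $\phi(e^dg'y)=e^df^{d+x}v$, which is a nonzero multiple of $f^xv$ because $x\notin\Z$. But $e^dg'y$ lies in $N'$ and has weight $\Lambda'$, so it is zero. This contradiction proves the claim.

Finally,
\[
x^{-m}a^*=\sum_{j\ge\max(0,-m)}
\frac{x(x-1)\cdots(x-m-j+1)}{x^m(x-m-1)\cdots(x-m-j)}\,(-1)^{m+j}F^{(m+j)}E^{(j)}a ,
\]
and each fraction lies in $1+\ell R$. Let $\sigma=\exp(E)\exp(-F)\exp(E)$. Taking the component of weight $-m$ in $\exp(-F)\exp(E)a=\exp(-E)\sigma(a)$ gives $\sum_j(-1)^{m+j}F^{(m+j)}E^{(j)}a=\sigma(a)$. Hence
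\[
x^{-m}a^*\equiv\sigma(a)\equiv\pm f_\beta^{(r)}\pmod{\ell U'_R}.
\]
Since $\Pi(x^{-m}a^*v)\in N$, the lemma follows from (\ref{proj}).
\end{proof}

\begin{Proposition}\label{relations}
Let $\Lambda$ be admissible and let $u$ be a power of $\ell$. Then
\[
\iota\bigl(I(\Lo)\cap U^-_\Z\bigr)\subset I(\Lambda)+\ell U^-_R .
\]
\end{Proposition}

\begin{proof}
By (Z2) it suffices to show that $f_{\beta_j}^{(r)}\in I(\Lambda)+\ell U^-_R$ for $r\ge\la\Lambda+\rho,\beta_j^\vee\ra$. We use induction on the height of $\beta_j$, for all admissible weights of level $k$ at once. If $\beta_j$ is a simple root of $\ga$, then $f_{\beta_j}^{(r)}\in I(\Lambda)$.

Otherwise choose $i$ with $\la\beta_j,\alpha_i^\vee\ra>0$. If $\alpha_i$ were integral, it would equal some $\beta_{j'}$ with $j'\ne j$, contradicting $\la\beta_j,\beta_{j'}^\vee\ra\le0$. So $\alpha_i$ is nonintegral. Since $u$ is a power of $\ell$, (\ref{pairing}) shows that $\la\Lambda+\rho,\alpha_i^\vee\ra\notin R$. The weight $\Lambda'=s_i(\Lambda+\rho)-\rho$ is admissible with $s_iw$ in place of $w$, and it has the same $\Lo$. The root $s_i\beta_j$ has smaller height than $\beta_j$. The induction hypothesis and Lemma \ref{reflect} complete the proof.
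\end{proof}

Let $\cH'$ be the set of products $\prod h^{[j]}_{i,r_{ij}}$ over pairs $(i,j)$ with $u\nmid j$.

\begin{Theorem}\label{transfer}
Let $\Lambda$ be admissible, with $u$ a power of a prime, and let $v$ be the highest weight vector of $L(\Lambda)$. Let $\B$ be a family of weight vectors in $U^-_\Z$.

{\rm(a)} If $\B\vo$ is a basis of $L_\Z(\Lo)$ over $\Z$, then the vectors $h\,m\,\iota(b)v$, with $h\in\cH'$, $m\in\cM$, $b\in\B$, form a basis of $L(\Lambda)$.

{\rm(b)} If $\B\vo$ is a basis of $L_\Z(\Lo)$ over $\cH$, then the vectors $m\,\iota(b)v$, with $m\in\cM$, $b\in\B$, form a basis of $L(\Lambda)$ over $U(\ha^-)$.
\end{Theorem}

\begin{proof}
In both cases, (\ref{KW}) shows that the proposed $\C$-basis has the right number of vectors of each weight. So it suffices to prove spanning. Let $u$ be a power of $\ell$. Put $\bar L=U^-_Rv/\ell U^-_Rv$, and let $\bar v$ be the image of $v$. The weight spaces of $U^-_Rv$ are finitely generated over the local ring $R$. By Nakayama's lemma it suffices to prove spanning in $\bar L$. By Proposition \ref{relations}, the map
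\begin{equation}\label{map}
L_\Z(\Lo)\to\bar L,\qquad g\vo\mapsto\iota(g)\bar v\quad(g\in U^-_\Z),
\end{equation}
is well defined.

(a) By (Z1), $U^-_\Z$ is spanned by $\cH'\cM\,\iota(U^-_\Z)$. By (\ref{map}), $\iota(U^-_\Z)\bar v$ is spanned by $\iota(\B)\bar v$.

(b) Let $\Sigma$ be the span of $\cH\cM\,\iota(\B)\bar v$. By (Z1) it suffices to show that $m\,\iota(U^-_\Z)\bar v\subset\Sigma$ for all $m\in\cM$. We use induction on the length $d=\sum r_\beta$ of $m$. By (\ref{map}), we need only consider the coefficients of $m\,G\,\iota(b)\bar v$, where $b\in\B$ and $G$ is a product of series $\iota(H_i(z))$ in independent variables. The coefficients of $G^{\pm1}$ lie in $\cH$, and
\[
m\,G=G\cdot(G^{-1}mG).
\]
The span of the $f_\beta$, $\beta\in\Delta'$, is stable under brackets with $\iota(\ha^-)$. Hence each coefficient of $G^{-1}mG$ is an element of $U^-_\Z$ which is a linear combination of products of $d$ such $f_\beta$. Expand it in the basis (Z1), with the imaginary factors first and the integral real roots last. The result is an integer combination of monomials in $\cM$ of length $d$, and of elements of $\cH\,m'\iota(U^-_\Z)$ with $m'\in\cM$ of length less than $d$. Both kinds send $\iota(b)\bar v$ into $\Sigma$, the second by induction. Since $\cH\Sigma=\Sigma$, the proof is complete.
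\end{proof}

\begin{Remark}
In (a) one can take for $\B$ the elements of the canonical basis which do not kill $\vo$. This gives a basis of every admissible module with prime power denominator, in every untwisted type. If $p=h^\vee$, then $\B=\{1\}$, and $L(\Lambda)$ has the PBW basis $\cH'\cM v$.
\end{Remark}

\section{Quasi-particles and antiparticles}

From now on $\Lo=K\Lambda_0+\lambda$ has level $K\ge1$, where $\lambda\in P$, and we are in one of the following two cases. In each case we define a set of \emph{paths} $0=\lambda^{(0)},\lambda^{(1)},\dots,\lambda^{(K)}=\lambda$.

\medskip\noindent
{\bf(A)} $\g=sl(n+1,\C)$ and $\Lo$ is any dominant integral weight. Write $\lambda$ as a partition $K\ge\lambda_1\ge\dots\ge\lambda_{n+1}=0$, so that $\la\lambda,\alpha_i\ra=\lambda_i-\lambda_{i+1}$. A path is an increasing chain of partitions in which each step adds at most one box to each row.

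\medskip\noindent
{\bf(DE)} $\g$ is of type $D$ or $E$ and $\lambda=K'\omega$, where $0\le K'\le K$ and $\omega$ is zero or a dominant minuscule weight. The only path is $\lambda^{(s)}=\max(0,s-K+K')\,\omega$.

\begin{Definition}
A \emph{dual charge type} is a sequence $\gamma=(\gamma_1,\dots,\gamma_K)$ with
\[
\gamma_t=\sum_ir_i^{(t)}\alpha_i\in Q,\qquad r_i^{(1)}\ge\dots\ge r_i^{(K)} .
\]
The integers $r_i^{(t)}$ may have either sign. We attach to $\gamma$ a finite set of \emph{particles} $a$, each with a root $\xi_a$, a support $S_a\subset[1,K]$ and a type $(i_a,s_a)$. For each color $i$ and each integer $j\ge1$:
\begin{itemize}
\item if $\{t:r_i^{(t)}\ge j\}$ is a nonempty interval $[1,s]$, it is the support of a \emph{quasi-particle} with root $\alpha_i$ and type $(i,s)$;
\item if $\{t:r_i^{(t)}\le-j\}$ is a nonempty interval $[s+1,K]$, it is the support of an \emph{antiparticle} with root $-\alpha_i$ and type $(i,s)$.
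\end{itemize}
The \emph{charge} of $a$ is $n_a=|S_a|$.
\end{Definition}

Thus $\gamma_t=\sum_{a:\,t\in S_a}\xi_a$. For $0<s<K$ there are $p_i^{(s)}=r_i^{(s)}-r_i^{(s+1)}$ particles of type $(i,s)$. Number the particles $1,2,\dots$, with the quasi-particles first. Within each of the two groups, number them by increasing color and then by decreasing charge. Put
\[
g_{ac}=\la\xi_a,\xi_c\ra\,|S_a\cap S_c|,\qquad
\tau_a=\begin{cases}0&\text{for a quasi-particle},\\ \la\lambda,\alpha_{i_a}\ra&\text{for an antiparticle},\end{cases}
\]
\[
\Gamma_s=\gamma_1+\dots+\gamma_s,\qquad \gamma^+=\sum_{i,t}\max(r_i^{(t)},0)\,\alpha_i .
\]

Let $X^+_\gamma$ be the product of the currents $x_{\xi_a}(z_a)^{(n_a)}$ over the quasi-particles, and $X^-_\gamma$ the product over the antiparticles. In both, the numbers increase from right to left.

The loop algebra $\n_\pm\otimes\C[t,t^{-1}]$ is the direct sum of its intersections with $\na_-$ and $\na_+$. Denote by a bar the projection of its enveloping algebra onto the enveloping algebra of the first summand, along the left ideal generated by the second. This projection commutes with the coproduct. On any highest weight vector, $\overline{X^\pm_\gamma}$ acts as $X^\pm_\gamma$ does. The coefficients of $x_\xi(z)^{(r)}$ are sums of products of divided powers of the $x_\xi(m)$. Applying (Z1) to a Verma module, we see that
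\[
X_\gamma=\overline{X^-_\gamma}\cdot\overline{X^+_\gamma}
\]
is a formal series with coefficients in $U^-_\Z$.

We compute with these series in the homogeneous vertex operator construction [FK]. Let $V=\bigoplus_{\mu\in P}U(\ha^-)e^\mu$ be the sum of the level one standard modules, with cocycle values $\pm1$. For $\xi=\sum c_i\alpha_i$ put $H_\xi(z)=\prod_iH_i(z)^{c_i}$. For any roots $\xi_1,\dots,\xi_r$,
\begin{equation}\label{vertex}
x_{\xi_r}(z_r)\cdots x_{\xi_1}(z_1)\,e^\mu=
\pm\prod_{a<c}(z_c-z_a)^{\la\xi_a,\xi_c\ra}\prod_az_a^{\la\xi_a,\mu\ra}H_{\xi_a}(z_a)\;e^{\mu+\xi_1+\dots+\xi_r}.
\end{equation}
Here and below, binomials are expanded in nonnegative powers of $z_a$ for $a<c$. On $V$ we have $x_\xi(z)^2=0$.

The lattice $V_\Z=\bigoplus_\mu\cH e^\mu$ is stable under $U_\Z$ (cf.\ [B]). Indeed, $x_\xi(z_r)\cdots x_\xi(z_1)$ equals $\prod_{a<c}(z_c-z_a)^2$ times a symmetric series whose coefficients preserve $V_\Z$. The squared Vandermonde determinant is the sum of the $r!$ permutations of a polynomial with integer coefficients. So the coefficient $x_\xi(m)^r$ maps $V_\Z$ into $r!\,V_\Z$.

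\begin{Lemma}\label{vector}
Let $T=(\lambda^{(s)})$ be a path, and put $\mu_t=\lambda^{(t)}-\lambda^{(t-1)}$. Then $V_\Z^{\otimes K}$ contains a highest weight vector of weight $\Lo$ of the form
\[
v_T=\pm\,e^{\mu_1}\otimes\dots\otimes e^{\mu_K}+\sum_{\mu'\ne\mu}c_{\mu'}\,e^{\mu'_1}\otimes\dots\otimes e^{\mu'_K},
\]
where $\mu'_1+\dots+\mu'_s\le\lambda^{(s)}$ for all $s$, and all tensor factors are killed by $\g\otimes t\C[t]$.
\end{Lemma}

\begin{proof}
In case (DE) the first term alone will do. In case (A), the lowest degree parts of the level one modules are the spaces $\bigwedge^r\C^{n+1}$, and the wedge monomials correspond to the vectors $\pm e^\mu$. So we may work in the exterior algebra on generators $\psi_{i,t}$, where $1\le i\le n+1$ and $t$ labels the tensor factor.

Regard $T$ as a tableau of shape $\lambda$, with entry $t$ in the boxes added at step $t$. Its rows increase strictly and its columns increase weakly. Put
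\[
v_T=\sum_{T'}\prod_{(i,j)\in\lambda}\psi_{i,T'(i,j)},
\]
where $T'$ runs over the distinct fillings obtained by permuting the entries within columns, and the boxes are taken in a fixed order.

The generator $e_i$, $i\ge1$, acts by changing one factor $\psi_{i+1,T'(i+1,j)}$ into $\psi_{i,T'(i+1,j)}$. The result is zero if $T'(i,j)=T'(i+1,j)$. Otherwise it cancels against the term in which these two entries are exchanged. So $v_T$ is a highest weight vector. For all $i$ and $s$, the number of entries $\le s$ in the first $i$ rows of $T'$ is at most the corresponding number for $T$, and equality holds throughout only if $T'=T$. This gives the stated form.
\end{proof}

The vector $v_T$ defines an embedding $L(\Lo)\to V^{\otimes K}$ which maps $L_\Z(\Lo)$ into $V_\Z^{\otimes K}$. Compose it with the projection onto $\bigotimes_tU(\ha^-)e^{\mu_t+\gamma_t}$ and drop the exponentials. This gives a map
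\[
\pi_{T,\gamma}:L_\Z(\Lo)\to\cH^{\otimes K}.
\]
For $0\le s\le K$ put
\[
Z_{i,s}(z)=\sum_{r\ge0}\zeta_{i,s,r}z^r=H_i(z)^{\otimes s}\otimes1^{\otimes(K-s)} .
\]
The ring $\cH$ acts on $\cH^{\otimes K}$ by $H_i\mapsto Z_{i,K}$, and $\pi_{T,\gamma}$ is $\cH$-linear. The series $H_i$ in the $s$th factor equals $Z_{i,s}/Z_{i,s-1}$. Hence $\cH^{\otimes K}$ is the polynomial ring over $\cH$ in the $\zeta_{i,s,r}$ with $0<s<K$ and $r\ge1$.

\begin{Lemma}\label{triangular}
Suppose that $\pi_{T,\gamma}(X_{\gamma'}\vo)\ne0$. Then $\gamma^+\le\gamma'^+$. If $\gamma^+=\gamma'^+$, then $\Gamma_s\le\Gamma'_s$ for all $s$. Moreover,
\begin{equation}\label{top}
\pi_{T,\gamma}(X_\gamma\vo)=\pm\prod_{a<c}(z_c-z_a)^{g_{ac}}
\prod_az_a^{\la\lambda^{(s_a)},\alpha_{i_a}\ra-\tau_a}Z_{i_a,s_a}(z_a)
\prod_{a:\,\xi_a<0}Z_{i_a,K}(z_a)^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
We have $X_{\gamma'}v_T=\overline{X^-_{\gamma'}}\,X^+_{\gamma'}v_T$. The coproduct writes this as a sum, with coefficients one, over all ways $n_a=\sum_tn_{a,t}$ of distributing the charges of the particles of $\gamma'$ among the tensor factors. Consider a nonzero contribution to $\pi_{T,\gamma}$ from one distribution and one term $\bigotimes_te^{\mu'_t}$ of $v_T$. Then $\mu'_t+\sum_an_{a,t}\xi_a=\mu_t+\gamma_t$ for all $t$. By Lemma \ref{vector},
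\begin{equation}\label{ineq}
\Gamma_s\le\sum_a\sum_{t\le s}n_{a,t}\,\xi_a\qquad(0\le s\le K),
\end{equation}
with equality for all $s$ only if $\mu'=\mu$.

Fix a color $i$, and let $s$ be the number of positive $r_i^{(t)}$ in $\gamma$. The coefficient of $\alpha_i$ on the left of (\ref{ineq}) is its coefficient in $\gamma^+$. On the right it is at most its coefficient in $\gamma'^+$. Hence $\gamma^+\le\gamma'^+$.

Suppose that $\gamma^+=\gamma'^+$. Then the quasi-particles of color $i$ act only on factors $t\le s$, and the antiparticles of color $i$ only on factors $t>s$. Let $A$ and $B$ be the products of the antiparticle and quasi-particle currents acting on a given factor. They involve disjoint sets of colors, so $B$ commutes with $A$ and with $\overline A$. Since $e^{\mu'_t}$ is killed by $\g\otimes t\C[t]$,
\[
\overline AB\,e^{\mu'_t}=B\overline A\,e^{\mu'_t}=BA\,e^{\mu'_t}=AB\,e^{\mu'_t}.
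\]
Thus the bars can be removed, and $x_\xi(z)^2=0$ forces $n_{a,t}\le1$. The right side of (\ref{ineq}) is then at most $\Gamma'_s$, with equality for all $s$ only if each particle $a$ acts exactly on the factors in $S_a$. This proves the second assertion. If $\gamma'=\gamma$, only this distribution and only $\mu'=\mu$ contribute, and (\ref{top}) follows from (\ref{vertex}).
\end{proof}

\section{Quasi-particle basis for the parafermionic space}

\begin{Definition}\label{def}
A \emph{rigging} of a dual charge type $\gamma$ assigns an integer $J_a$ to each particle, subject to two conditions:
\begin{itemize}
\item[(i)] $J_a\le J_c$ whenever $a<c$ have the same type;
\item[(ii)] there is a path such that $J_a\ge\la\lambda^{(s_a)},\alpha_{i_a}\ra$ for all $a$, with equality if $s_a\in\{0,K\}$.
\end{itemize}
Let $b(\gamma,J)\in U^-_\Z$ be the coefficient in $X_\gamma$ of the monomial
\begin{equation}\label{monomial}
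\prod_cz_c^{\,J_c-\tau_c+\sum_{a<c}g_{ac}} .
\end{equation}
The family of all $b(\gamma,J)$ is denoted by $\B(\Lo)$.
\end{Definition}

Put $|J|=\sum_{a:\,0<s_a<K}J_a$. We have $\sum_an_a+\sum_{a<c}g_{ac}=\frac12\sum_t\la\gamma_t,\gamma_t\ra$ and $\sum_{s_a=K}J_a-\sum_a\tau_a=\la\lambda,\gamma_K\ra$. So the vectors $b\vo$, $b\in\B(\Lo)$, counted by degree and $\h$-weight, have the generating function
\begin{equation}\label{chi}
\chi=\sum_\gamma q^{\frac12\sum_t\la\gamma_t,\gamma_t\ra+\la\lambda,\gamma_K\ra}\,e^{\lambda+\Gamma_K}F_{\mathbf p}(q),
\qquad F_{\mathbf p}(q)=\sum_Jq^{|J|}.
\end{equation}
Here $\vo$ has degree $0$, and $F_{\mathbf p}$ depends on $\gamma$ only through $\mathbf p=(p_i^{(s)})_{0<s<K}$. We write $(q)_r=(1-q)\cdots(1-q^r)$.

\begin{Example}\label{ex1}
Let $\g=sl(2,\C)$ and $\Lambda=-\frac12\Lambda_0$. Then $p=3$, $u=2$ and $\Lo=\Lambda_0$. The family $\iota(\B(\Lambda_0))$ consists of $1$ and the monomials
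\[
x_{\pm\alpha}(-4r+2)\cdots x_{\pm\alpha}(-6)\,x_{\pm\alpha}(-2),\qquad r\ge1,
\]
with the same sign throughout. The set $\cM$ consists of the ordered monomials in the $x_{\pm\alpha}(-m)$ with $m>0$ odd. The Appendix lists the first basis vectors of weight zero.
\end{Example}

\begin{Example}
Let $\g=sl(3,\C)$ and $\Lo=\Lambda_1+\Lambda_2$. There are two paths, with $\lambda^{(1)}=(1,0,0)$ and $\lambda^{(1)}=(1,1,0)$. So the riggings are nonnegative, and either all those of type $(1,1)$ or all those of type $(2,1)$ are positive. Writing $p_i=p_i^{(1)}$, we get
\[
F_{\mathbf p}(q)=\frac{q^{p_1}+q^{p_2}-q^{p_1+p_2}}{(q)_{p_1}(q)_{p_2}},
\]
in agreement with [GeII, Example 5.1].
\end{Example}

We first show that the family $\B(\Lo)$ is large enough.

\begin{Proposition}\label{bound}
The character of $L(\Lo)$ is coefficientwise at most $\chi/(q)_\infty^n$.
\end{Proposition}

\begin{proof}
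Let $W=U(\n_+\otimes\C[t,t^{-1}])\vo$ be the principal subspace. We bound its character and then pass to $L(\Lo)$.

\emph{Step 1: a filtration.} Fix $\beta=\sum r_i\alpha_i\ge0$, and let $\varphi$ be a homogeneous linear form on the part of $W$ of weight $\lambda+\beta$. Apply to $\vo$ a product of currents $x_{\alpha_i}(z)$ in independent variables, $r_i$ of each color $i$, and then apply $\varphi$. We can realize $\vo$ in $V^{\otimes K}$ as a tensor product of vectors $e^\nu$ with $\nu$ dominant. By (\ref{vertex}), the result is the expansion of a rational function $\Phi$ with at most simple poles, located where two variables of adjacent colors coincide. This function is independent of the order of the currents, and it is symmetric in the variables of each color. It determines $\varphi$, because the $x_{\alpha_i}(m)$ generate $\n_+\otimes\C[t,t^{-1}]$.

Let $\gamma$ be a dual charge type with $\gamma_K\ge0$ and $\Gamma_K=\beta$, so that it has no antiparticles. Let $\Phi^\gamma$ be obtained from $\Phi$ by setting $n_a$ variables of color $i_a$ equal to $z_a$, for each $a$. Order these $\gamma$ lexicographically by $(n_1,n_2,\dots)$. For the smallest one, $\Phi^\gamma=\Phi$. We claim that if $\Phi^{\gamma'}=0$ for all $\gamma'>\gamma$, then
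\begin{equation}\label{gordon}
\Phi^\gamma=\prod_{a<c}(z_c-z_a)^{g_{ac}}\cdot G(z),
\end{equation}
where $G$ is a polynomial, symmetric in the variables of each type.

Two particles $a,c$ of adjacent colors share at most $\min(n_a,n_c)$ tensor factors. So the pole at $z_a=z_c$ has order at most $-g_{ac}$. Now let $a,c$ have the same color, with $n_a\ge n_c$. Specialize all variables except the $n_c$ variables $y_j$ belonging to $c$. The resulting function vanishes at $y_j=z_a$, since this specialization has a larger type. By symmetry, its $y_j$-derivative at $y_j=z_a$ is $1/(n_a+1)$ times the $z_a$-derivative of that specialization, so it vanishes too. Hence the function is divisible by $\prod_j(y_j-z_a)^2$. Setting all $y_j=z_c$ proves (\ref{gordon}).

Thus the graded dual of $W$ has a filtration whose quotients embed into spaces of polynomials $G$. The degree of $\varphi$ is $\frac12\sum_t\la\gamma_t,\gamma_t\ra+\deg G$.

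\emph{Step 2: inequalities.} Let $\prod_az_a^{J_a}$ occur in $G$. Let $A$ be a set of particles, and put $\gamma^A_t=\sum_{a\in A,\,t\in S_a}\xi_a$. We claim that for every root $\alpha$,
\begin{equation}\label{sub}
\sum_{a\in A}J_a+\frac12\sum_{t=1}^K\la\gamma^A_t-\alpha,\gamma^A_t-\alpha\ra\ \ge\ \la\lambda,\alpha\ra .
\end{equation}
If the weight $\nu=\lambda+\sum_t\gamma^A_t$ occurs in degree $d$ in $L(\Lo)$, then reflection in $\delta-\alpha$ gives a weight of degree $d+K-\la\nu,\alpha\ra$. Hence $d\ge\la\nu,\alpha\ra-K$. Now let the particles in $A$ act first on $\vo$. Every term of the corresponding expansion of $\Phi^\gamma$ has total degree at least $\la\nu,\alpha\ra-K-\sum_{a\in A}n_a$ in the variables $z_a$, $a\in A$. By (\ref{gordon}), the least such degree is at most $\sum_{a\in A}J_a+\sum_{a<c\text{ in }A}g_{ac}$. Therefore
\[
\sum_{a\in A}J_a+\frac12\sum_t\la\gamma^A_t,\gamma^A_t\ra\ge\la\nu,\alpha\ra-K,
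\]
which is (\ref{sub}).

\emph{Step 3: a path.} We show that some path satisfies $J_a\ge\la\lambda^{(s_a)},\alpha_{i_a}\ra$ for all $a$. In case (DE), use $J_a\ge0$ and (\ref{sub}) with $A=\{a\}$ and $\alpha=\alpha_{i_a}$.

In case (A), consider walks on the points $(i,s)$, where $1\le i\le n+1$ and $0\le s\le K$. The allowed steps are:
\begin{itemize}
\item $(i,s)\to(i,s+1)$, of cost $1$;
\item $(i,s)\to(i,s-1)$ and $(i,s)\to(i+1,s)$, of cost $0$;
\item $(i+1,s)\to(i,s)$, of cost $J_a$, for each particle $a$ of type $(i,s)$.
\end{itemize}
A walk starts either at a point $(j,0)$ with initial cost $0$, or at a point $(j,K)$ with initial cost $\lambda_j$. Let $\lambda_i^{(s)}$ be the least cost of a walk ending at $(i,s)$. Then $\lambda^{(0)}=0$, each $\lambda^{(s)}$ is a partition, and
\[
0\le\lambda_i^{(s+1)}-\lambda_i^{(s)}\le1,\qquad
\lambda^{(s_a)}_{i_a}-\lambda^{(s_a)}_{i_a+1}\le J_a,\qquad \lambda_i^{(K)}\le\lambda_i .
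\]
It remains to check that every walk ending at $(i,K)$ costs at least $\lambda_i$. This is clear if it starts at some $(j,0)$, since $K\ge\lambda_i$, or at $(j,K)$ with $j\le i$.

Suppose that it starts at $(j,K)$ with $j>i$. For $i\le l<j$, let $a_l$ be the particle used when the first coordinate first becomes $l$, and let $(l,s_l)$ be its type. Put $A=\{a_i,\dots,a_{j-1}\}$ and $\alpha=\alpha_i+\dots+\alpha_{j-1}$. The walk visits the heights $K,s_{j-1},\dots,s_i,K$ in this order. So the number of its steps from height $t-1$ to height $t$ is at least the number of maximal intervals in $\{l:s_l<t\}$. The latter number equals $\frac12\la\gamma^A_t-\alpha,\gamma^A_t-\alpha\ra$. By (\ref{sub}), the walk costs at least $\lambda_j+\la\lambda,\alpha\ra=\lambda_i$.

\emph{Step 4: the whole module.} A polynomial $G$ is determined by its monomials whose exponents increase weakly within each type. By Step 3, these exponents form a rigging, except that the $r_i^{(K)}$ exponents of type $(i,K)$ may exceed $\la\lambda,\alpha_i\ra$. Hence
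\[
\ch W\le\sum_{\gamma:\,\gamma_K\ge0}
\frac{q^{\frac12\sum_t\la\gamma_t,\gamma_t\ra+\la\lambda,\gamma_K\ra}\,e^{\lambda+\Gamma_K}F_{\mathbf p}(q)}{\prod_i(q)_{r_i^{(K)}}}
\le\frac{\chi}{(q)_\infty^n}.
\]
The affine Weyl group translation $t_\alpha$, $\alpha\in Q$, acts on (\ref{chi}) by adding $\alpha$ to every $\gamma_t$. So $\chi$ is invariant, and every translate $t_\alpha W$ obeys the same bound.

If $\alpha$ is dominant, the extremal vector $t_{-\alpha}\vo$ is killed by $(\h\oplus\n_-)\otimes t\C[t]$. Thus $t_{-\alpha}W$ contains the Demazure module $U(\na_+)t_{-\alpha}\vo$. As $\alpha$ runs through the positive multiples of a regular dominant element, the $t_{-\alpha}$ are cofinal in the Bruhat order, so these Demazure modules increase and exhaust $L(\Lo)$ (see [Ku, Chapter 8]). Every weight space therefore lies in a translate of $W$, which proves the proposition.
\end{proof}

Next we prove independence, in a form strong enough to give spanning over $\Z$.

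\begin{Theorem}\label{integral}
The vectors $b\vo$, $b\in\B(\Lo)$, form a basis of $L_\Z(\Lo)$ over $\cH$.
\end{Theorem}

\begin{proof}
For each $b=b(\gamma,J)$ choose a path $T$ as in Definition \ref{def}. Define an $\cH$-linear map $\varphi_b:L_\Z(\Lo)\to\cH$ by applying $\pi_{T,\gamma}$ and taking the coefficient of the monomial
\[
\prod_{a:\,0<s_a<K}\zeta_{i_a,\,s_a,\,J_a-\la\lambda^{(s_a)},\alpha_{i_a}\ra}\qquad(\zeta_{i,s,0}=1).
\]
Let $\cH_+$ be the augmentation ideal of $\cH$. By (\ref{top}),
\[
\varphi_b(X_\gamma\vo)\equiv\pm\prod_{a<c}(z_c-z_a)^{g_{ac}}\sum_{J^*}\prod_az_a^{J^*_a-\tau_a}\pmod{\cH_+},
\]
where $J^*$ runs over the distinct rearrangements of $J$ within types. Order monomials lexicographically, comparing the exponents of $z_1$ first. The smallest monomial on the right is (\ref{monomial}), and its coefficient is $\pm1$. Thus $\varphi_b(b\vo)\equiv\pm1$.

Together with Lemma \ref{triangular}, this also shows that $\varphi_b(b(\gamma',J')\vo)\in\cH_+$ unless one of the following holds:
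\begin{itemize}
\item $\gamma^+<\gamma'^+$;
\item $\gamma^+=\gamma'^+$, $\gamma\ne\gamma'$, and $\Gamma_s\le\Gamma'_s$ for all $s$;
\item $\gamma=\gamma'$, and $J\le J'$ lexicographically.
\end{itemize}
These conditions define a partial order. So, modulo $\cH_+$, the matrix $(\varphi_b(b'\vo))$ is triangular with diagonal entries $\pm1$.

Let $\mathcal F$ be the free $\cH$-module on symbols $[b]$, graded like the vectors $b\vo$. Its weight spaces have finite rank. Define $\cH$-linear maps
\[
\sigma:\mathcal F\to L_\Z(\Lo),\quad[b]\mapsto b\vo,\qquad\qquad
\varphi:L_\Z(\Lo)\to\mathcal F,\quad y\mapsto\sum_b\varphi_b(y)[b].
\]
Each $\varphi_b$ is homogeneous and $\varphi_b(b\vo)\equiv\pm1$. So $\varphi$ preserves the grading, and the sum is finite. The map $\varphi\sigma$ is bijective modulo $\cH_+$. By induction on the degree it is surjective, and hence bijective on each weight space.

Thus $\sigma$ embeds $\mathcal F$ as a direct summand of $L_\Z(\Lo)$. By Proposition \ref{bound}, the complement has rank zero in every weight. Since $L_\Z(\Lo)$ has no torsion, $\sigma$ is an isomorphism.
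\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{integral} and \ref{transfer}(b), the vectors $m\,\iota(b)v$ form a basis of $L(\Lambda)$ over $U(\ha^-)$. The level is nonzero, because either $u>1$ and $k\notin\Z$, or $k=K\ge1$. By (\ref{factor}), the projections of these vectors form a basis of $L(\Lambda)^{\ha^+}$.
\end{proof}

\begin{Remark}\label{rem}
Let $u=1$. In the proof of Theorem \ref{integral} one may use, in place of $b(\gamma,J)\vo$, the translates $t_\alpha b(\gamma,J)\vo$ with $\gamma_K=0$ and $\alpha\in Q$. Indeed, there are then no antiparticles, $t_\alpha$ shifts the weight of each tensor factor by $\alpha$, and (\ref{ineq}) gives triangularity with respect to the sums $\Gamma_s+s\alpha$. For $\lambda=K'\omega_j$ in type $A$, condition (ii) reduces to the single path $\lambda^{(s)}=\max(0,s-K+K')\omega_j$. After applying $\pi$ one then obtains the basis of [GeII, Theorem 4.2], in its normalized form and up to scalars.
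\end{Remark}

The hypothesis on $u$ cannot be removed from Theorem \ref{main}.

\begin{Proposition}\label{sharp}
Let $\g=sl(4,\C)$, and suppose that $u>1$ is not a prime power. For every sufficiently large $p$ prime to $u$, there are an admissible weight of level $p/u-4$ and an order on $\Delta'$ for which the vectors $mv$, $m\in\cM$, are linearly dependent.
\end{Proposition}

\begin{proof}
Write $u=u_1u_2$ with coprime $u_1,u_2>1$. Put $a=u_1/u_2$ and $c=1-u_2/u_1$, so that $a(1-c)=1$. Let $\Lambda+\rho$ have level $p/u$ and values $a$, $1-a-c$, $c$ on $\alpha_1^\vee,\alpha_2^\vee,\alpha_3^\vee$. The only integral positive root of $\g$ is $\theta$, and $\la\Lambda+\rho,\theta^\vee\ra=1$.

Since $p$ is invertible modulo $u$, the integral real roots are a translate of the system $\{\alpha+um\delta\}$. Hence their simple roots have the form required in Section 1. For large $p$, the weight $\Lambda+\rho$ is positive on all $(\alpha+m\delta)^\vee$ with $m\ge1$. So $\Lambda$ is admissible.

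Applying $e_1,e_2,e_3$, one checks that
\[
S=(1-a)(1-c)f_1f_3f_2+a(1-c)f_3f_2f_1+(1-a)c\,f_1f_2f_3+ac\,f_2f_1f_3
\]
gives a singular vector in the Verma module. So $Sv=0$ in $L(\Lambda)$. Put $f_{12}=[f_1,f_2]$ and $f_{23}=[f_2,f_3]$. Since $a(1-c)=1$,
\[
S=f_3f_2f_1-ac\,f_{12}f_3-(1-a)(1-c)\,f_1f_{23}.
\]
If the root vectors are ordered $f_{12},f_3,f_2,f_1,f_{23}$ from left to right, these three monomials belong to $\cM$ up to sign.
\end{proof}

\section{Character formulas}

Counting the basis of Theorem \ref{main} gives, with $q=e^{-\delta}$,
\begin{equation}\label{char}
e^{-\Lambda}\ch L(\Lambda)^{\ha^+}=\frac{\iota(e^{-\lambda}\chi)}{\prod_{\beta\in\Delta'}(1-e^{-\beta})},
\end{equation}
where $\chi$ is the positive sum (\ref{chi}). By (\ref{KW}) and Theorem \ref{integral}, this identity of characters remains true for every denominator $u$.

For the vacuum module, $F_{\mathbf p}=\prod_{i,s}(q)_{p_i^{(s)}}^{-1}$ and $\iota$ is the substitution $q\mapsto q^u$. Let $(A_{ij})$ be the Cartan matrix of $\g$, and put
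\[
B(\mathbf p)=\frac12\sum_{i,j=1}^n\sum_{s,t=1}^{K-1}A_{ij}\Bigl(\min(s,t)-\frac{st}K\Bigr)p_i^{(s)}p_j^{(t)} .
\]
Then $\frac12\sum_t\la\gamma_t,\gamma_t\ra=B(\mathbf p)+\la\Gamma_K,\Gamma_K\ra/2K$. For $\alpha\in\Delta$ and $0<r<u$, let $N_{\alpha,r}$ count the factors $x_\alpha(-m)$ with $m\equiv r\pmod u$ in a monomial from $\cM$. The subspace of weight $\mu\in Q$ has the character
\begin{equation}\label{fermi}
\operatorname{Tr}q^D\Big|_{L_\mu(k\Lambda_0)^{\ha^+}}=
\sum_{\mathbf p,\,\mathbf N\ge0}
\frac{q^{\,uB(\mathbf p)+\frac u{2K}\la\nu,\nu\ra+\sum_{\alpha,r}rN_{\alpha,r}}}
{\prod_{i,s}(q^u)_{p_i^{(s)}}\prod_{\alpha,r}(q^u)_{N_{\alpha,r}}},
\qquad \nu=\mu-\sum_{\alpha,r}N_{\alpha,r}\,\alpha .
\end{equation}
Here $(q^u)_m=(1-q^u)\cdots(1-q^{um})$, and the sum is restricted by $\nu\equiv\sum_{i,s}s\,p_i^{(s)}\alpha_i$ modulo $KQ$. For $u=1$, removing the factor $q^{\la\mu,\mu\ra/2k}$ gives the Kuniba--Nakanishi--Suzuki formula. For $\mu=0$, (\ref{fermi}) is the character of the parafermion vertex algebra.

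\begin{Example}
For $\g=sl(2,\C)$, $k=-\frac12$ and $\mu=0$, formula (\ref{fermi}) becomes
\[
\sum_{a,c\ge0}\frac{q^{a+c+2(a-c)^2}}{(q^2)_a(q^2)_c}=1+q^2+2q^3+3q^4+4q^5+6q^6+\cdots .
\]
\end{Example}

\section{Appendix}

The table lists, up to scalars, the elements $m\cdot\iota(b)$ of weight zero and degree at most $6$ in Example \ref{ex1}. We write $x_m=x_\alpha(-m)$ and $y_m=x_{-\alpha}(-m)$.
\[
\begin{array}{|c|l|}\hline
\text{\em degree}&\text{\em basis}\\ \hline\hline
0&1\\ \hline
2&x_1y_1\\ \hline
3&y_1\cdot x_2,\quad x_1\cdot y_2\\ \hline
4&x_1^2y_1^2,\quad x_3y_1,\quad x_1y_3\\ \hline
5&y_3\cdot x_2,\quad x_1y_1^2\cdot x_2,\quad x_3\cdot y_2,\quad x_1^2y_1\cdot y_2\\ \hline
6&x_1^3y_1^3,\quad x_3x_1y_1^2,\quad x_1^2y_3y_1,\quad x_5y_1,\quad x_3y_3,\quad x_1y_5\\ \hline
\end{array}
\]

\end{document}
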